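\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathrm{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Jacobi fields and the Bryant-Salamon metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Conti and Madsen: the only complete,
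simply-connected manifolds that arise from the Hitchin flow of a half-flat
\(\SO(3)\)-structure with invariant intrinsic torsion are flat \(\bR^7\) and the
Bryant-Salamon space \(S^3\times\bR^4\). The flow reduces to a quadratic
differential equation on \(\bR\times\bC\). This has a first integral, which must
vanish if Jacobi fields stay bounded in finite time, and the remaining solutions
are explicit. Neither a classification of Lie algebras nor an analysis of
singular orbits is needed.
\end{abstract}

\maketitle

\section{Introduction}

Among the complete metrics with holonomy \(\G_2\) discovered by Bryant and
Salamon \cite{BS}, one lives on the spinor bundle of the three-sphere. In the
form given by Gibbons, Page and Pope \cite{GPP}, it is the completion of
\begin{equation}\label{eq:BS}
 \frac{dr^2}{1-r_0^3/r^3}+\frac{r^2}{12}\,\abs{\mu}^2
 +\frac{r^2}{9}\Bigl(1-\frac{r_0^3}{r^3}\Bigr)\abs{\nu-\tfrac12\mu}^2,
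 \qquad r>r_0>0.
\end{equation}
Here \(\mu\) and \(\nu\) are the \(\bR^3\)-valued Maurer-Cartan forms on the two
factors of \(\SU(2)\times\SU(2)\), normalized by \(d\mu_1=-\mu_2\wedge\mu_3\) and
so on, and \(r_0\) only fixes the scale. Conti and Madsen \cite{CM} observed that
the level sets of \(r\) carry \(\SO(3)\)-structures whose intrinsic torsion is
invariant under \(\SO(3)\). They proved that this property characterizes the
metric: no other complete, simply-connected, non-flat manifold is obtained by
evolving such a structure under the Hitchin flow \cite[Theorem~4.11]{CM}.

Their proof first realizes the hypersurfaces as Lie groups, of which there are
five non-Abelian types. The flow is then described as motion along a line of
binary cubics, and the possible ends of the line are listed. Finally, one decides
in each case whether the metric closes up smoothly on a singular orbit.

The purpose of this note is to show that these steps can be bypassed. The shape
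operator of the hypersurfaces is a symmetric \(2\times2\) matrix, which we write
as \(w\mapsto hw+z\bar w\) with \(h\in\bR\) and \(z\in\bC\). It evolves by
\[
 h'=-h^2-\abs{z}^2,\qquad z'=-4hz-2\bar z^2 .
\]
If \(v\) is the factor by which the flow scales the fundamental two-form, then
\(v^6\im z^3\) is constant. Unless it is stationary, a solution blows up in
finite time. In a complete manifold Jacobi fields stay bounded during this time,
so \(vz\) is bounded whilst \(v\) comes arbitrarily close to zero. The constant
therefore vanishes, and \(z\) can be taken real. We are then left with the ansatz
of Bryant and Salamon, which is integrated in a few lines.

The setting and the use of the commuting group \(\GL(2,\bR)\) are taken from
\cite{CM}, as are two observations that we prove again in the form we need:
invariant torsion is constant, and it determines the curvature through the
Bianchi identity \cite[Lemma~3.3, Proposition~2.4]{CM}. We do not rely on any
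result of that paper. Apart from basic facts about the Hitchin flow and the
metric \eqref{eq:BS}, we quote only the analyticity of Einstein metrics and the
continuation theorem for analytic isometries. The hypersurface is not assumed to
be complete, and no group is assumed to act on the seven-manifold.

\section{The initial data: invariant torsion}

Let \(V=\bR^3\) be the standard representation of \(\SO(3)\), and let \(M\) be a
connected six-manifold with an \(\SO(3)\)-structure modelled on \(T=V\oplus V\).
Locally this is a coframe
\[
 \alpha=(e^1,e^3,e^5),\qquad \beta=(e^2,e^4,e^6),
\]
defined up to a simultaneous rotation of \(\alpha\) and \(\beta\). We put
\(\zeta=\alpha+i\beta\).

For vector-valued forms, \(\xi\cdot\eta\) and \(\xi\times\eta\) denote the scalar
and vector products, with components multiplied by the wedge product. On
one-forms the vector product is symmetric and \((\xi\times\xi)\times\xi=0\). The
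triple product of one-forms \(\xi\eta\theta=\xi\cdot(\eta\times\theta)\) is
totally symmetric, so it can be handled like a cubic monomial. The underlying
\(\SU(3)\)-structure has metric \(\abs{\zeta}^2=\abs\alpha^2+\abs\beta^2\) and
forms
\[
 \sigma=\alpha\cdot\beta,\qquad \gamma+i\hat\gamma=\tfrac16\zeta^3,
 \qquad\text{with}\quad \gamma\wedge\hat\gamma=\tfrac23\sigma^3 .
\]
It is \emph{half-flat} if \(d\gamma=0=d\sigma^2\).

Since \(\Lambda^2T=\bR\oplus3V\oplus S^2_0V\) and
\(\Lambda^3T=2\bR\oplus2(V\otimes V)\), there are no invariant five-forms, the
invariant four-forms are the multiples of \(\sigma^2\), and the invariant
three-forms have the basis \(\alpha^3,\alpha^2\beta,\alpha\beta^2,\beta^3\). The
equivariant \(V\)-valued two-forms have the basis
\begin{equation}\label{eq:cross}
 \alpha\times\alpha,\quad \alpha\times\beta,\quad \beta\times\beta .
\end{equation}

An \(\SO(3)\)-connection is locally a \(V\)-valued one-form \(\omega\). We write
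\(D\xi=d\xi+\omega\times\xi\) and \(\Omega=d\omega+\frac12\omega\times\omega\),
so that \(D^2\xi=\Omega\times\xi\). The intrinsic torsion is the class of
\((D\alpha,D\beta)\) modulo the image of \(T^*\otimes\so(3)\), and it is called
\emph{invariant} if its values are fixed by \(\SO(3)\). By complete reducibility,
this means that for some connection both \(D\alpha\) and \(D\beta\) are
combinations of the forms \eqref{eq:cross}, with functions as coefficients. We
assume this from now on.

\begin{lemma}\label{lem:const}
There are unique constants \(h,z\in\bC\) such that
\begin{equation}\label{eq:dsigma}
 d\sigma=\tfrac12\re\bigl(h\zeta^3+z\zeta^2\bar\zeta\bigr).
\end{equation}
Moreover \(d\sigma^2=0\), \(d\gamma=-2(\im h)\sigma^2\) and
\(d\hat\gamma=-2(\re h)\sigma^2\). In particular, the structure is half-flat if
and only if \(h\) is real.
\end{lemma}

\begin{proof}
Let \(\chi\) be an invariant three-form with constant coefficients. By the
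Leibniz rule for \(D\), the forms \(d\sigma\), \(d\sigma^2\) and \(d\chi\) are
invariant at each point. Hence \eqref{eq:dsigma} holds for unique functions
\(h,z\), whilst \(d\sigma^2=0\) and \(d\chi=f\sigma^2\) for a function \(f\).
Then \(df\wedge\sigma^2=0\), so \(f\) is constant. The five-form
\(\sigma\wedge\chi\) is invariant, hence zero, and differentiating it gives
\[
 d\sigma\wedge\chi=-f\sigma^3 .
\]
The wedge product is non-degenerate on invariant three-forms, so \(h\) and \(z\)
are constant. Finally, \(\zeta^2\bar\zeta\) has type \((2,1)\), so
\eqref{eq:dsigma} gives \(d\sigma\wedge\gamma=2(\im h)\sigma^3\) and
\(d\sigma\wedge\hat\gamma=2(\re h)\sigma^3\). This determines \(f\) for
\(\chi=\gamma,\hat\gamma\).
\end{proof}

We need the full structure equations only when \(h\) and \(z\) are both real. In
that case \eqref{eq:dsigma} reads
\begin{equation}\label{eq:km}
 d\sigma=\tfrac12\bigl(k\alpha^3-m\alpha\beta^2\bigr),\qquad k=h+z,\quad m=3h-z.
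\end{equation}

\begin{lemma}\label{lem:structure}
If \eqref{eq:km} holds, there is a connection with
\begin{equation}\label{eq:structure}
 D\alpha=0,\qquad
 D\beta=\tfrac12(m\,\beta\times\beta-k\,\alpha\times\alpha),\qquad
 \Omega=-\tfrac12km\,\alpha\times\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Adding \(f_1\alpha+f_2\beta\) to \(\omega\) changes \(D\alpha\) by
\(f_1\alpha\times\alpha+f_2\alpha\times\beta\), so we can arrange that
\(D\alpha=f\beta\times\beta\). Then \(d\sigma=f\beta^3-\alpha\cdot D\beta\), and
comparison with \eqref{eq:km} gives the first two equations. Applying \(D\) to
them, we find
\[
 \Omega\times\alpha=0,\qquad
 \Omega\times\beta=m\,D\beta\times\beta=-\tfrac12km\,(\alpha\times\alpha)\times\beta .
\]
Thus \(\Phi=\Omega+\frac12km\,\alpha\times\alpha\) satisfies
\(\Phi\times\alpha=0=\Phi\times\beta\). If \(\alpha(X)=0\), the one-form
\(\xi=X\hook\Phi\) satisfies \(\xi_i\wedge\alpha_j=\xi_j\wedge\alpha_i\) for all
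\(i,j\). This forces \(\xi_i=c_i\alpha_i\) with \(c_i+c_j=0\) for \(i\ne j\), so
\(\xi=0\). The same applies if \(\beta(X)=0\). The kernels of \(\alpha\) and
\(\beta\) span the tangent space, so \(\Phi=0\).
\end{proof}

\section{The evolution}

A family of \(\SU(3)\)-structures on \(M\), with metrics \(g_t\), solves the
Hitchin flow if
\begin{equation}\label{eq:Hitchin}
 \gamma'=d\sigma,\qquad (\sigma^2)'=-2d\hat\gamma .
\end{equation}
If the initial structure is half-flat, then \(dt^2+g_t\) has holonomy contained
in \(\G_2\) \cite{Hitchin,CLSS}, and is therefore Ricci-flat \cite{Bonan}.

\subsection{Reducing the flow}

Let \(\zeta\) be half-flat with invariant intrinsic torsion. Take the constants
of Lemma~\ref{lem:const} as initial values at \(t=0\), and let
\((h,z)\colon I\to\bR\times\bC\) be the maximal solution of
\begin{equation}\label{eq:ODE}
 h'=-h^2-\abs z^2,\qquad z'=-4hz-2\bar z^2 .
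\end{equation}
Define real linear maps \(S(t)\) and \(L(t)\) of \(\bC\) by
\[
 Sw=hw+z\bar w,\qquad L'=SL,\qquad L(0)=1 .
\]
The map \(S\) is symmetric with trace \(2h\). So \(v=\det L\) is positive and
satisfies \(v'=2hv\).

\begin{proposition}\label{prop:flow}
The coframes \(\zeta_t=L(t)\zeta\), with \(L\) acting on each component, solve
the Hitchin flow. Moreover, \(v^6\im z^3\) is constant on \(I\).
\end{proposition}

\begin{proof}
We have \(\sigma_t=v\sigma\) and \(\zeta_t'=h\zeta_t+z\bar\zeta_t\). Therefore
\(\gamma_t'\) equals
\[
 F=\tfrac12\re\bigl(h\zeta_t^3+z\zeta_t^2\bar\zeta_t\bigr).
\]
Differentiating once more and using \eqref{eq:ODE}, we get
\[
 F'=\tfrac12\re\bigl((h'+3h^2+\abs z^2)\zeta_t^3
   +(z'+6hz+2\bar z^2)\zeta_t^2\bar\zeta_t\bigr)=2hF .
\]
As \(F(0)=d\sigma\), it follows that \(F=v\,d\sigma=d\sigma_t\). This is the
first equation of \eqref{eq:Hitchin}. Now \(\zeta_t\) has invariant intrinsic
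torsion, as one sees from the connection used for \(\zeta\), and we have just
shown that its constants are \(h(t),z(t)\). Lemma~\ref{lem:const} then gives the
second equation: \(-2d\hat\gamma_t=4h\sigma_t^2=(\sigma_t^2)'\).

For the last claim, \((z^3)'=-12hz^3-6\abs z^4\) and \((v^6)'=12hv^6\).
\end{proof}

We write \(g=dt^2+\abs{\zeta_t}^2\) for the resulting metric on \(M\times I\).

\begin{remark}
The first integral has a simple meaning in the picture of \cite[Lemma~4.4]{CM},
where the cubic \(\gamma_t\) moves along a line with direction \(d\sigma\). Up to
a constant factor, it is the resultant of these two cubics.
\end{remark}

\subsection{Diagonal solutions}\label{sec:diag}

Suppose that \(z(0)\) is real, so that \eqref{eq:km} holds at \(t=0\) with
constants \(k,m\). By \eqref{eq:ODE}, \(z\) stays real. Hence
\(\zeta_t=a\alpha+ib\beta\), where \(a,b\) are positive functions of \(t\) with
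\(a(0)=b(0)=1\), and \(v=ab\). Since
\(\gamma_t=\frac16(a^3\alpha^3-3ab^2\alpha\beta^2)\), the equation
\(\gamma_t'=v\,d\sigma\) becomes
\begin{equation}\label{eq:ab}
 (a^3)'=3k\,ab,\qquad (ab^2)'=m\,ab .
\end{equation}
Thus \(C=\frac13k(ma^3-3kab^2)\) is constant, and
\begin{equation}\label{eq:C}
 a'=kb/a,\qquad (a')^2=\tfrac13km-C/a^3 .
\end{equation}

\begin{lemma}\label{lem:identify}
If \(k=0\), then \(g\) is flat. If \(C>0\), then \(g\) is locally isometric to
\eqref{eq:BS} for some \(r_0>0\).
\end{lemma}

\begin{proof}
Let \(\omega\) be the connection of Lemma~\ref{lem:structure}. We use two
standard facts. A flat connection form can locally be made zero by rotating the
coframe. A coframe satisfying the Maurer-Cartan equations of a Lie group is
locally the Maurer-Cartan form of that group.

If \(k=0\), then \(a=1\) and \(b=1+\frac12mt\) by \eqref{eq:ab}. Since
\(\Omega=0\), we may take \(\omega=0\). Then \(d\alpha=0\) and
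\(d\beta=\frac12m\beta\times\beta\), so \(g\) is flat if \(m=0\). Otherwise
\((\alpha,\nu)\), with \(\nu=-m\beta\), is locally the Maurer-Cartan form of
\(\bR^3\times\SU(2)\). With \(\rho=2b/\abs m\) we get
\(g=\abs\alpha^2+d\rho^2+\frac14\rho^2\abs\nu^2\), which is the flat metric on
\(\bR^3\times\bR^4\).

If \(C>0\), then \(km>0\) by \eqref{eq:C}; put \(c=\sqrt{km}\). The curvature of
\(\omega+\xi\) is \(\Omega+D\xi+\frac12\xi\times\xi\), so by \eqref{eq:structure}
the three connections
\[
 \omega-c\alpha,\qquad \mu=\omega+c\alpha,\qquad \nu=\omega-m\beta
\]
are flat. Rotate the coframe so that the first is zero. Then
\begin{equation}\label{eq:model}
 \omega=\tfrac12\mu,\qquad \alpha=\tfrac1{2c}\mu,\qquad
 \beta=\tfrac1m(\tfrac12\mu-\nu),
\end{equation}
and \((\mu,\nu)\) is locally the Maurer-Cartan form of \(\SU(2)\times\SU(2)\).
For \(r=\sqrt3\,a/c\), the equations \eqref{eq:C} give
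\[
 (r')^2=1-\frac{r_0^3}{r^3},\qquad \frac{a^2}{4c^2}=\frac{r^2}{12},\qquad
 \frac{b^2}{m^2}=\frac{r^2(r')^2}{9},
\]
where \(r_0^3=C(\sqrt3/c)^5\). Hence \(g=dt^2+a^2\abs\alpha^2+b^2\abs\beta^2\) is
\eqref{eq:BS}.
\end{proof}

\begin{example}\label{ex:BS}
Conversely, take \(k=1\), \(m=4\), \(c=2\), and define \(\omega,\alpha,\beta\) on
\(\SU(2)\times\SU(2)\) by \eqref{eq:model}. The Maurer-Cartan equations give
\eqref{eq:structure}, and hence \eqref{eq:km}. So this structure has invariant
intrinsic torsion and is half-flat, with \(C=\frac13\). Since \(h+z=a'/a\) and
\(h-z=b'/b\) are continuous functions of \(r\in(r_0,\infty)\), the maximal
solution covers this whole interval and gives all of \eqref{eq:BS}.
\end{example}

\section{Complete metrics}

\subsection{Bounded curvature}

We return to an arbitrary solution from Proposition~\ref{prop:flow}. The only
consequence of completeness that we shall use is the following condition:
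\begin{equation}\label{eq:bounded}
 \parbox{0.8\textwidth}{for each \(p\in M\) and each bounded interval
 \(J\subset I\), the curvature of \(g\) is bounded on \(\{p\}\times J\).}
\end{equation}

\begin{lemma}\label{lem:Jacobi}
Assume \eqref{eq:bounded}, and let \(t_*\) be a finite endpoint of \(I\). Then
\(L\), \(L'\) and \(vz\) are bounded as \(t\to t_*\), and \(v\to0\) along some
sequence of times tending to \(t_*\).
\end{lemma}

\begin{proof}
The curves \(t\mapsto(p,t)\) are geodesics, so a vector \(X\in T_pM\), extended
independently of \(t\), is a Jacobi field. Its derivative \(\nabla_tX\) is
tangent to \(M\) and is determined by \(g_t(\nabla_tX,Y)=\frac12g_t'(X,Y)\).
Since \(S\) is symmetric, this means \(\zeta_t(\nabla_tX)=S\zeta_t(X)\). Choosing
\(X\) with \(\zeta(X)=(w,0,0)\), we get
\[
 \abs X=\abs{Lw},\qquad \abs{\nabla_tX}=\abs{L'w}.
\]
In a parallel frame, the Jacobi equation is linear with coefficients bounded near
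\(t_*\). By Gronwall's inequality, \(L\) and \(L'\) are bounded there. Hence so
is \(vS=L'\adj L\), where \(\adj L\) is the adjugate matrix; that is, \(vh\) and
\(vz\) are bounded. On the other hand \((h,z)\) is unbounded near \(t_*\), by
maximality of \(I\). So \(v\) cannot be bounded away from zero.
\end{proof}

\begin{proposition}\label{prop:bounded}
If \eqref{eq:bounded} holds, then \(g\) is flat or locally isometric to
\eqref{eq:BS}.
\end{proposition}

\begin{proof}
We first show that \(z^3\) is real. If \(I=\bR\), then \(h'\leqslant-h^2\) forces
\(h\equiv0\), and so \(z\equiv0\). Otherwise \(I\) has a finite endpoint, and by
Lemma~\ref{lem:Jacobi} the constant
\[
 v^6\im z^3=v^3\im\bigl((vz)^3\bigr)
\]
tends to zero along a sequence. It is therefore zero.

Multiplying \(\zeta\) by a cube root of unity \(\varepsilon\) does not change
\(\sigma\), \(\gamma\), \(h\) or \(g\), and it multiplies \(z\) by
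\(\bar\varepsilon\). So we may assume that \(z\) is real, as in
Section~\ref{sec:diag}. By Lemma~\ref{lem:identify}, only the case \(k\neq0\),
\(C\leqslant0\) remains.

In this case \(a'=kb/a\) never vanishes. Follow the solution from \(t=0\) in the
direction in which \(a\) decreases. Then \(\abs{a'}\geqslant\abs k\) by
\eqref{eq:C}. As \(a\) is positive, \(I\) has a finite endpoint in this
direction, and on the way to it \(v=a^2a'/k\geqslant a^2\).
Lemma~\ref{lem:Jacobi} now shows that \(a\to0\) and that \(a'\) is bounded, so
\eqref{eq:C} gives \(C=0\). Hence \(a=b=1+kt\), and \(g=dt^2+a^2\abs\zeta^2\) is
a cone. Along each ray of a cone the norm of the curvature is a constant multiple
of \(a^{-2}\). By \eqref{eq:bounded} the constant is zero, and \(g\) is flat.
\end{proof}

\subsection{The uniqueness theorem}

We say that a connected Riemannian manifold \(N\) is \emph{obtained by evolving}
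a half-flat structure on \(M\) if, for some smooth solution of \eqref{eq:Hitchin}
with these initial data, a neighbourhood of some point \((p,0)\) with the metric
\(dt^2+g_t\) is isometric to an open subset of \(N\). This includes the
cohomogeneity one manifolds considered in \cite{CM}.

To pass from local to global statements, we use two classical results.
\begin{enumerate}
\item[(a)] An Einstein metric in dimension at least three is real analytic in
harmonic coordinates and in geodesic normal coordinates \cite[Theorem~5.2]{DK}.
\item[(b)] Let \(N_1,N_2\) be real analytic Riemannian manifolds of the same
dimension, with \(N_1\) connected and simply-connected and \(N_2\) complete. Any
isometry from a connected open subset of \(N_1\) onto an open subset of \(N_2\)
extends to a local isometry \(N_1\to N_2\). If both manifolds are complete,
connected and simply-connected, the extension is an isometry
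\cite[Chapter~VI, Theorem~6.3 and Corollary~6.4]{KN}.
\end{enumerate}

\begin{theorem}[Conti-Madsen]\label{thm:main}
Up to homothety, the complete, simply-connected manifolds with holonomy contained
in \(\G_2\) that are obtained by evolving a half-flat \(\SO(3)\)-structure with
invariant intrinsic torsion are precisely flat \(\bR^7\) and the spinor bundle of
\(S^3\) with the Bryant-Salamon metric. Only the latter has holonomy equal to
\(\G_2\).
\end{theorem}

\begin{proof}
The Bryant-Salamon metric on \(S^3\times\bR^4\) is complete with holonomy
\(\G_2\) \cite{BS}, and it arises from Example~\ref{ex:BS}. Flat \(\bR^7\) arises
from the standard coframe on \(\bR^6\).

Conversely, let \(N\) be as in the statement, and shrink \(M\) to a ball about
\(p\). The equations \eqref{eq:Hitchin} determine all \(t\)-derivatives of a
solution at \(t=0\), because wedging with \(\sigma\) is injective on two-forms.
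So the metric \(dt^2+g_t\) that defines \(N\) agrees to infinite order at
\((p,0)\) with the metric \(g\) of Proposition~\ref{prop:flow}. Both are
Ricci-flat, so by (a) they coincide in normal coordinates near this point. By
(b), we obtain a local isometry \((M\times I,g)\to N\).

For \(J\subset I\) bounded, the image of a segment \(\{q\}\times J\) has finite
length, so it is relatively compact in the complete manifold \(N\). Hence
\eqref{eq:bounded} holds. By Proposition~\ref{prop:bounded}, an open subset of
\(N\) is isometric to an open subset of \(\bR^7\) or of a Bryant-Salamon space.
These spaces are complete, simply-connected and Ricci-flat, so by (a) and (b) the
isometry is global.
\end{proof}

\begin{remark}
Proposition~\ref{prop:bounded} also says what goes wrong for every other
solution: its curvature is unbounded along a normal geodesic of finite length.
This applies, for example, to the metrics on \(\SL(2,\bC)\times I\) studied in
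\cite{BCFG}. The choice of cube root of unity in the proof reflects the triality
discussed in \cite{AW,CM}.
\end{remark}

\begin{remark}
Other classification results for these metrics have different hypotheses.
Karigiannis and Lotay \cite{KL} prescribe the asymptotic cone, whilst Foscolo,
Haskins and Nordstr\"om \cite{FHN} assume a cohomogeneity one action of
\(\SU(2)^2\times\mathrm U(1)\). The possibility of replacing the group action in
Theorem~\ref{thm:main} by a real analytic hypersurface is pointed out in
\cite{CM}.
\end{remark}

\end{document}
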